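# Tree Decomposition of Interference for Wireless Link Selection in Three Dimensions and All Fading Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the physical model of wireless communication, a set of links can transmit together if, at every receiver, the ratio of signal to noise plus interference meets a threshold. We study the problem of selecting such a set with maximum weight. The standard setting is a fading metric, whose doubling dimension is below the path-loss exponent α. An example is three-dimensional space with α > 3. Outside special cases, the published guarantees deteriorate with the number of links or the diversity of their lengths. We give a deterministic polynomial-time approximation scheme in every fading metric, both for arbitrary given powers and for power control. The thresholds are met exactly, and the link lengths are unrestricted. The algorithm is a dynamic program over a tree decomposition, whose states consist of normalizers and integer budgets. The usual analysis of such decompositions yields only quasi-polynomial time. We obtain polynomial time by proving that each of the n links needs protection from the decomposition at only O(log log n) distance scales.

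**Key words:** SINR model, weighted capacity, tree decomposition, doubling metrics, approximation schemes

## 1. Introduction

Conflict graphs describe wireless interference by listing the pairs of links that cannot transmit together. The physical model, or SINR model, is more faithful. Signals decay as a power of the distance, and each receiver hears the sum of all other transmissions. The basic optimization problem under this model is to select a feasible set of links with maximum total weight. It is known as weighted capacity, or maximum weight independent set of links, and it is the problem that throughput-optimal scheduling solves in each time slot (Tassiulas and Ephremides 1992).

Its approximability in fading metrics has remained open. Halldórsson and Tonoyan (2015a) obtain a ratio of $O(\log^*\Delta)$ with power control, where $\Delta$ is the ratio of the longest link length to the shortest. They show that conflict graphs cannot do better, and they note that no APX-hardness result is known in any geometric setting. We settle the question with the following contributions.

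<u>*An approximation scheme in every fading metric*</u>: Theorems 2.1 and 2.2 give deterministic polynomial-time approximation schemes (PTAS) for given powers and for power control. They allow link-specific thresholds and exponentially large $\Delta$. To our knowledge, they are the first such schemes for three-dimensional space or for general fading metrics.

<u>*Using tree decomposition when every sender affects every receiver*</u>: We build on the approach of Wang, Rusmevichientong and Topaloglu (2026) to assortment optimization. They guess the denominator of each nest on a geometric grid, turn contributions into integer budgets, and pass both along a tree decomposition of the nest graph. Our receivers play the role of nests, and our senders play the role of products. Here the nest graph is complete, so their algorithm does not apply directly. We show that the strongest interactions in a near-optimal solution form a graph of bounded treewidth (Lemma 3.3). Our dynamic program tracks these exactly and uses normalizers and budgets for the rest.

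<u>*Localizing interference to a few scales*</u>: The main obstacle is the number of budgets. The usual argument keeps each point away from the boundaries of a hierarchical partition at about $\log n$ scales, which leaves relative margins of about $1/\log n$. In three dimensions, a boundary at this resolution already has about $(\log n)^2$ pieces, and the running time is quasi-polynomial. Theorem 4.1 assigns $O(\log\log n)$ scales to each link so that interference at the remaining scales is negligible, even if we overestimate it by a polylogarithmic factor. Then $(\log\log n)^{O(1)}$ budgets suffice in any fixed dimension.

<u>*Power control and auctions*</u>: Powers cannot simply be rounded, because a solution may have no slack. We use bounded treewidth a second time to construct a polynomial-size menu of exact powers. Both schemes also yield truthful auctions (Corollary 6.1).

### 1.1. Literature Review

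The geometric SINR model is due to Gupta and Kumar (2000), and fading metrics are due to Halldórsson (2012). Link selection is NP-hard in the plane (Goussevskaia et al. 2007), even with unit weights (Andrews and Dinitz 2009). For unit weights, constant factors are known under uniform power (Goussevskaia et al. 2009) and power control (Kesselheim 2011). These give $O(\log n)$ for general weights.

For general weights, a constant factor is known under linear power (Halldórsson and Mitra 2012). The ratio $O(\log\log\Delta)$ is known under certain other length-based powers and under link-specific thresholds (Halldórsson and Tonoyan 2015b, 2017). Hoefer et al. (2011) give auctions that are truthful in expectation and lose a logarithmic factor.

We borrow several tools. The budgets of Wang et al. (2026) go back to Désir et al. (2022). Random hierarchical partitions come from Arora (1998) and Talwar (2004), and special treatment of badly cut points appears in Cohen-Addad et al. (2021). Mendel and Naor (2007) use the fact that the size of a ball doubles at only logarithmically many scales. Bartal et al. (2016) choose radii that avoid dense regions, in order to turn a quasi-polynomial scheme for the traveling salesman problem into a PTAS. Aggregating distant sources follows Greengard and Rokhlin (1987), and balancing a decomposition follows Bodlaender (1989).

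### 1.2. Organization

Section 2 states the problem and the results. Section 3 introduces the dominance graph and its tree decomposition. Section 4 proves the localization theorem. Sections 5 and 6 give the two schemes, and Section 7 concludes. Routine proofs are in the appendix.

## 2. Link Selection under the Physical Model

We have a set $N$ of $n$ links. Link $i$ has a sender $s_i$, a receiver $r_i\ne s_i$, a weight $w_i\ge0$ and a threshold $\beta_i\ge1$. The endpoints form a metric space $(V,d)$, whose points we call *sites*. Links may share sites.

We assume that the metric is *fading*. That is, there are constants $A\ge1$ and $0<m<\alpha$ such that, for $0<r\le R$, a ball of radius $R$ contains at most $A(R/r)^m$ sites at pairwise distances at least $r$. In particular, any subset of such a ball splits into at most $A(R/r)^m$ groups of diameter at most $2r$. Subsets of $\mathbb R^k$ satisfy the packing condition with $m=k$.

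The gain between two sites is $g(p,q)=d(p,q)^{-\alpha}$, with $g(p,p)=\infty$. Given powers $P_j>0$, let $a_{ji}=P_j\,g(s_j,r_i)$. Under noise $\nu\ge0$, a set $S\subseteq N$ is *feasible* if
$$a_{ii}\ \ge\ \beta_i\Big(\nu+\sum_{j\in S\setminus\{i\}}a_{ji}\Big)\qquad\forall\, i\in S .$$
Equivalently, $\sum_{j\in S}a_{ji}\le\tau_i$ for all $i\in S$, where $\tau_i=(1+1/\beta_i)a_{ii}-\nu$. We want a feasible set that maximizes $w(S)=\sum_{i\in S}w_i$.

Let $L\ge n$ be an integer that bounds the size of the input apart from the weights, so that all positive distances and parameters lie in $[2^{-L},2^L]$. We count exact arithmetic operations, and weights are only added and compared. If the distances are rational and $\alpha$ is an integer, all operations can be carried out on rationals of polynomial length.

**Theorem 2.1 (Given Powers).** *Fix $A,m,\alpha$ and $\epsilon\in(0,1)$. For arbitrary given powers, a deterministic algorithm finds a feasible set with at least $1-\epsilon$ times the optimal weight in time $O_\epsilon\big(L^{O(\epsilon^{-3m-2})}\big)$.*

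**Theorem 2.2 (Power Control).** *Fix $A,m,\alpha$ and $\epsilon\in(0,1)$. Suppose that the powers are decision variables in $(0,P_{\max}]$, where $P_{\max}$ may be infinite. A deterministic polynomial-time algorithm finds a set, and powers that make it feasible, with at least $1-\epsilon$ times the optimal weight.*

Throughout, $c$ denotes a constant that depends only on $A,m,\alpha$ and may change from line to line. The constants in $O_\epsilon(\cdot)$ may also depend on $\epsilon$. We set
$$\theta=1/\lceil 11/\epsilon\rceil,\qquad t=\lceil\log_2 2n\rceil,\qquad K=1+\lceil 4^{\alpha+1}/\theta^2\rceil .$$

## 3. The Dominance Graph and Its Tree Decomposition

### 3.1. A Random Hierarchy of Cells

We use nested partitions of $V$ into *cells*, with one partition for each integer level $\ell\le L+1$. For distinct sites, let $\mathsf{sep}(p,q)$ be the highest level at which $p$ and $q$ lie in different cells. The *margin* $\mathsf{mar}_\ell(p)$, defined for $\ell\le L$, measures the relative distance from $p$ to the boundaries drawn at level $\ell$.

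**Lemma 3.1 (Random Hierarchy).** *There are constants $c_1\ge32$ and $c_2$, and a construction of cells and margins from a single uniform variable $\omega\in[0,1]$, with the following properties.*

*(a) The only cell at level $L+1$ is $V$. A cell at level $\ell$ has diameter at most $2^\ell$ and is the union of at most $c_2$ cells at level $\ell-1$.*

*(b) $\Pr[\mathsf{mar}_\ell(p)\le x]\le c_1x$ for all $p$, $\ell$ and $x>0$.*

*(c) Each site $p$ has at most $8t$ exposed levels, which do not depend on $\omega$. At all other levels, $\mathsf{mar}_\ell(p)>1/32$.*

*(d) If $\ell=\mathsf{sep}(p,q)$, then $\mathsf{mar}_\ell(p)$ and $\mathsf{mar}_\ell(q)$ are at most $d(p,q)/2^\ell$.*

The proof is in Appendix A. The construction takes polynomial time.

### 3.2. Dominant and Weak Senders

Fix a feasible set $S$. For $i\in S$, let $a_i^*$ be the $K$th largest of the numbers $(a_{ji})_{j\in S}$, with $a_i^*=0$ if $|S|<K$. Define
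$$\mathsf{Dom}(i)=\{j\in S:a_{ji}>4^\alpha a_i^*\},\qquad \mathsf{Weak}(i)=S\setminus\mathsf{Dom}(i),\qquad T_i=\sum_{j\in\mathsf{Weak}(i)}a_{ji}.$$
The next lemma shows that discarding a few links creates slack proportional to $T_i$. This slack will pay for all of our rounding errors.

**Lemma 3.2 (Slack from Thinning).** *For each $i\in S$, we have $i\in\mathsf{Dom}(i)$ and $|\mathsf{Dom}(i)|<K$. If $D$ contains each link of $S$ independently with probability $\theta$, then with probability at least $1-\theta$,*
$$\sum_{j\in S\setminus D}a_{ji}\ \le\ \tau_i-\theta T_i/2. \tag{1}$$

*Proof:* If $a_i^*=0$, then $\mathsf{Dom}(i)=S$ and $T_i=0$, so all statements hold. Suppose that $a_i^*>0$. Fewer than $K$ numbers exceed the $K$th largest, so $|\mathsf{Dom}(i)|<K$. Feasibility gives $a_{ii}\ge(K-1)a_i^*>4^\alpha a_i^*$, so $i\in\mathsf{Dom}(i)$.

For $j\ne i$, let $x_j=\min\{a_{ji},4^\alpha a_i^*\}$, and let $T'=\sum_{j\ne i}x_j$. Then $T'\ge\max\{T_i,(K-1)a_i^*\}$. The sum $\sum_{j\in D\setminus\{i\}}x_j$ has mean $\theta T'$ and variance at most $\theta4^\alpha a_i^*T'$. By Chebyshev's inequality, it is below $\theta T'/2$ with probability at most $4^{\alpha+1}/(\theta(K-1))\le\theta$. Otherwise, (1) holds. ∎

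### 3.3. Small Separators

Let $\kappa=\theta/(2c_1K)$. A link $i\in S$ is *well cut* if $d(s_j,r_i)\ge\kappa\,2^{\mathsf{sep}(s_j,r_i)}$ for all $j\in\mathsf{Dom}(i)$. The *dominance graph* has the well-cut links as vertices, with an edge between distinct $i$ and $j$ whenever $j\in\mathsf{Dom}(i)$. For a cell $C$, define
$$E(C)=\{j\in S:\ \text{some well-cut } i \text{ has } j\in\mathsf{Dom}(i)\text{ and exactly one of } s_j,r_i \text{ in } C\}.$$

**Lemma 3.3 (Separation of Dominant Senders).** *Each link of $S$ is well cut with probability at least $1-\theta$. Every cell satisfies $|E(C)|\le M$, where $M=\lceil K(A(4/\kappa)^m+1)\rceil$. The dominance graph has treewidth less than $(c_2+1)M$.*

*Proof:* Consider $j\in\mathsf{Dom}(i)$ and write $x=d(s_j,r_i)$. If this pair violates the definition, then by Lemma 3.1(d), $\mathsf{mar}_\ell(r_i)\le x/2^\ell$ at some level with $2^\ell>x/\kappa$. Summing Lemma 3.1(b) over these levels gives probability at most $2c_1\kappa$. A union bound over $\mathsf{Dom}(i)$ proves the first statement.

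Let $C$ have level $\ell$, and fix $z\in C$. Every pair in the definition of $E(C)$ has $d(s_j,r_i)\ge\kappa2^\ell$. Split the members of $E(C)$ whose senders are within $2^{\ell+1}$ of $z$ into at most $A(4/\kappa)^m$ groups whose senders have diameter at most $\kappa2^\ell$. Put all remaining members in one far group.

Suppose that a near group has $K$ members. Let $j$ be its least powerful member, and let $i$ be the link that places $j$ in $E(C)$. All senders in the group are within $2d(s_j,r_i)$ of $r_i$. Thus $a_i^*\ge2^{-\alpha}a_{ji}$, which contradicts $j\in\mathsf{Dom}(i)$.

Suppose that the far group has $K$ members. Let $j$ minimize $P_jg(s_j,z)$ in this group, and choose $i$ as before. Then $r_i\in C$, so the distances from any far sender to $z$ and to $r_i$ agree within a factor of 2. Thus $a_i^*\ge4^{-\alpha}a_{ji}$, which is again a contradiction. Hence $|E(C)|\le M$.

Finally, consider the tree of cells down to level $-L-1$, where all cells are singletons. Let the bag of $C$ contain the well-cut links that lie in $E(C)$ or in $E(C')$ for a child $C'$ of $C$. The bags containing $j$ form the union of the paths from the leaf $s_j$ to the leaves $r_i$, over well-cut $i$ with $j\in\mathsf{Dom}(i)$. This union is connected, and it is nonempty because $j\in\mathsf{Dom}(j)$. If $j\in\mathsf{Dom}(i)$, then the bag of the leaf $r_i$ contains both $i$ and $j$. We therefore have a tree decomposition. ∎

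## 4. Localization of Weak Interference

A receiver may get appreciable interference from many scales, and a sender may cause appreciable interference at many scales. The following theorem shows that we can nevertheless charge almost all weak interference to a few scales of either the receiver or the sender. It is the only place where we use $\alpha>m$. For $I\subseteq S$, write $P(I)=\sum_{j\in I}P_j$.

**Theorem 4.1 (Localization).** *Let $F\ge2$ and $\lambda=\lceil c_3\log_2(KFt)\rceil$, where $c_3$ is a sufficiently large constant. For every feasible set $S$, there are sets $Z_i\subset\mathbb Z$ with $|Z_i|\le3K\lambda$ for $i\in S$, such that for all $i\in S$ and $\ell\notin Z_i$,*
$$P\big(\{j\in\mathsf{Weak}(i):\ d(s_j,r_i)\le2^\ell,\ \ell\notin Z_j\}\big)\ \le\ T_i\,2^{\alpha\ell}/F .$$

We first give some intuition. If a receiver keeps getting appreciable interference at larger scales, then the power around it grows like the radius to the power $\alpha$. Volume grows only like the radius to the power $m$. The senders that the receiver met early therefore become a negligible part of the surrounding power. Accordingly, we protect each receiver at its last few important scales and each sender at its first few.

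*Proof:* Let $W_i(\ell)=\{j\in\mathsf{Weak}(i):d(s_j,r_i)\le2^\ell\}$. By the definition of $T_i$,
$$P(W_i(\ell))\le T_i2^{\alpha\ell}. \tag{2}$$
Call $\ell$ *loaded* for $i$ if $P(W_i(\ell))>T_i2^{\alpha\ell}/F$. Each link has finitely many loaded levels. Call a loaded level *deep* if $i$ has at least $2K\lambda$ larger loaded levels.

Let $e_j$ be the smallest $\ell$ such that $j\in W_u(\ell)$ for some $u$ for which $\ell$ is deep. Let $Z_i$ consist of the loaded levels of $i$ that are not deep, together with $e_i,\dots,e_i+\lambda-1$ if $e_i$ exists. Then $|Z_i|\le3K\lambda$.

Fix $i$ and $\ell\notin Z_i$. If $\ell$ is not loaded for $i$, there is nothing to prove. Otherwise $\ell$ is deep, so every $j\in W_i(\ell)$ has $e_j\le\ell$. It then suffices to bound the power of
$$O=\{j\in W_i(\ell):e_j\le\ell-\lambda\}.$$

For $j\in O$, fix a *witness* $u=u_j$ such that $e_j$ is deep for $u$ and $j\in W_u(e_j)$. Take every $\lambda$th loaded level of $u$ above $e_j$. This gives $2K$ levels, spaced at least $\lambda$ from each other and from $e_j$. With each such level $f$, associate the *shell* $W_u(f)\setminus W_u(f-\lambda)$. These shells are disjoint. Taking $c_3$ large enough that $2^{\alpha\lambda}\ge4\cdot3^\alpha F$, we see from (2) that the shell at level $f$ has power at least $T_u2^{\alpha f}/(2F)$.

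Since $|\mathsf{Dom}(i)|<K$, one of the first $K$ shells avoids $\mathsf{Dom}(i)$. Denote it by $H_j$, denote its level by $f_j$, and set $\mu_j=T_{u_j}2^{\alpha f_j}$. Then
$$H_j\subseteq\mathsf{Weak}(i),\qquad P(H_j)\ge\frac{\mu_j}{2F},\qquad P_j\le2^{-\alpha\lambda}\mu_j . \tag{3}$$
Moreover, at least $K$ shells of $u_j$ have level at least $f_j+\lambda$. By the triangle inequality through $r_{u_j}$ and $s_j$,
$$d(s_k,r_i)\le3\cdot2^{\max\{f_j,\ell\}}\qquad\forall\,k\in H_j. \tag{4}$$
Write $\gamma=2^{-(\alpha-m)\lambda}$. We establish two claims.

**Claim 1:** Let $I\subseteq O$ have all of its senders in a ball of radius $2^{f+1}$. If $e_j\le f-\lambda$ and $T_{u_j}\le T$ for all $j\in I$, then $P(I)\le cK\gamma\,T2^{\alpha f}$.

For each $e\le f-\lambda$, split $\{j\in I:e_j=e\}$ into at most $A2^{m(f+1-e)}$ groups whose senders have diameter at most $2^{e+1}$. Let $j$ be the most powerful member of a group, and let $u$ be its witness. All senders in the group are within $3\cdot2^e$ of $r_u$. The members that are weak for $u$ thus have total power at most $3^\alpha T2^{\alpha e}$. There are fewer than $K$ other members, and each has power at most $P_j\le T2^{\alpha e}$. Summing over the groups and over $e$ gives a geometric series with ratio $2^{-(\alpha-m)}$, which proves Claim 1.

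**Claim 2:** If $j,j'\in O$ satisfy $H_j\cap H_{j'}\ne\varnothing$ and $f_{j'}\ge f_j+\lambda$, then $\mu_{j'}\ge2\mu_j$.

Let $u$ and $u'$ be the two witnesses. Some shell of $u$ at a level $f\ge f_j+\lambda$ avoids $\mathsf{Dom}(u')$. Passing through $r_u$ and a sender of $H_j\cap H_{j'}$, we see that the senders of this shell are within $3\cdot2^{\max\{f,f_{j'}\}}$ of $r_{u'}$. Therefore,
$$\mu_{j'}=T_{u'}2^{\alpha f_{j'}}\ \ge\ \frac{T_u\,2^{\alpha\min\{f,f_{j'}\}}}{2\cdot3^\alpha F}\ \ge\ \frac{2^{\alpha\lambda}\mu_j}{2\cdot3^\alpha F}\ \ge\ 2\mu_j ,$$
which proves Claim 2.

We now split $O$ into three parts. Let $O_1=\{j\in O:f_j\ge\ell\}$. For $j\in O_1$, (3) and (4) give $T_i\ge T_{u_j}/(2\cdot3^\alpha F)$. Claim 1 with $f=\ell$ then yields
$$P(O_1)\le cKF\gamma\,T_i2^{\alpha\ell}.$$

For $j\in O\setminus O_1$, (4) shows that $H_j$ is contained in $G=\{k\in\mathsf{Weak}(i):d(s_k,r_i)\le3\cdot2^\ell\}$. We have $P(G)\le3^\alpha T_i2^{\alpha\ell}$ and $\mu_j\le2FP(G)$. Let $O_2$ consist of those $j\in O\setminus O_1$ with $\mu_j\le P(G)/n$. By (3),
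$$P(O_2)\le2^{-\alpha\lambda}P(G).$$

Let $O_3$ be the rest of $O$. Its values $\mu_j$ lie in at most $t+\log_2F+1$ ranges of the form $(\mu,2\mu]$. Using (3) and exchanging the order of summation,
$$P(O_3)\ \le\ \sum_{j\in O_3}P_j\,\frac{2F\,P(H_j)}{\mu_j}\ =\ 2F\sum_{k\in G}P_k\sum_{j\in O_3:\,k\in H_j}\frac{P_j}{\mu_j}.$$
Fix $k$ and a range $(\mu,2\mu]$. By Claim 2, the corresponding terms of the inner sum have at most $\lambda$ distinct values of $f_j$. The terms with $f_j=f$ have $d(s_j,s_k)\le2^{f+1}$ and $T_{u_j}\le2\mu2^{-\alpha f}$. By Claim 1, these terms add up to at most $cK\gamma$.

Combining the three parts gives
$$P(O)\ \le\ cKF\lambda(t+\log_2F)\,2^{-(\alpha-m)\lambda}\,T_i2^{\alpha\ell}.$$
For sufficiently large $c_3$, the right side is at most $T_i2^{\alpha\ell}/F$. ∎

## 5. A PTAS for Given Powers

We first replace the gains by overestimates that are constant on large blocks. We then optimize by dynamic programming.

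### 5.1. Rounded Gains

Choose $\delta\in(0,1/4)$, depending only on $\theta$ and $\alpha$, such that $(1-2\delta)^{-\alpha}\le1+\theta/8$. Set
$$\eta=\frac{\theta}{8c_1t},\qquad F=\frac{64\,t}{\theta\,\eta^{\alpha}},\qquad \zeta=\frac{\theta}{6c_1K\lambda},\qquad h=\Big\lceil\log_2\frac1{\delta\zeta}\Big\rceil,\qquad B=c_2^{\,h},$$
where $\lambda$ is given by Theorem 4.1 for this $F$. Since $F$ is polylogarithmic in $n$, we have $B=O_\epsilon\big((\log\log n)^{O(1)}\big)$.

Let $V'$ be the set of sites whose margins exceed $\eta$ at all levels. Let $N'$ be the set of links with both endpoints in $V'$. By Lemma 3.1(b) and (c), each site lies in $V'$ with probability at least $1-\theta$.

For distinct $p,q\in V'$ with $\ell=\mathsf{sep}(p,q)$, consider the two cells at level $\ell-h$ that contain them. Let $\tilde d(p,q)$ be the smallest distance between a site of $V'$ in one cell and a site of $V'$ in the other. Define $\tilde g=\tilde d^{-\alpha}$. Lemma 3.1(a) and (d) give
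$$\eta2^\ell\le\tilde d(p,q)\le d(p,q)\le2^{\ell+1}. \tag{5}$$
In particular, $\tilde g\ge g$. Call the pair *close* if $d(p,q)\le\zeta2^\ell$. If it is not close, both cells have diameter at most $\delta\,d(p,q)$, and so $\tilde g(p,q)\le(1+\theta/8)\,g(p,q)$.

**Lemma 5.1 (Rounding Preserves a Near-Optimal Set).** *For every feasible set $S$, there is a random set $S^\circ\subseteq S\cap N'$ of well-cut links that contains each link of $S$ with probability at least $1-6\theta$ and satisfies*
$$\sum_{j\in S^\circ\cap\mathsf{Dom}(i)}a_{ji}+\Big(1+\frac\theta8\Big)\sum_{j\in S^\circ\cap\mathsf{Weak}(i)}P_j\,\tilde g(s_j,r_i)\ \le\ \tau_i\qquad\forall\,i\in S^\circ. \tag{6}$$

*Proof:* Take the sets $Z_i$ from Theorem 4.1, which do not depend on $\omega$. Take $D$ from Lemma 3.2. Keep a link $i$ if it meets four conditions:

- It lies in $N'$.
- It is well cut.
- Both of its endpoints have margin above $\zeta$ at every level $\ell\le L$ in $Z_i$.
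- It is not in $D$, and it satisfies (1).

These conditions fail with probabilities at most $2\theta$, $\theta$, $2\cdot3K\lambda\cdot c_1\zeta=\theta$ and $2\theta$, respectively.

Fix $i\in S^\circ$. Suppose that $j\in S^\circ\cap\mathsf{Weak}(i)$ and that $(s_j,r_i)$ is a close pair with $\mathsf{sep}(s_j,r_i)=\ell$. Both sites have margin at most $\zeta$ at level $\ell$. Hence $\ell\notin Z_i\cup Z_j$, and $\ell$ is exposed for $r_i$. By Theorem 4.1 and (5), the close pairs at one such level contribute at most $\eta^{-\alpha}T_i/F$ to the second sum in (6). There are at most $8t$ exposed levels, so all close pairs together contribute at most $\theta T_i/8$.

The other pairs exceed their true contribution by at most $\theta T_i/8$ in total. The left side of (6) is therefore at most
$$\sum_{j\in S^\circ}a_{ji}+\frac{\theta T_i}{8}+\frac98\cdot\frac{\theta T_i}{4}.$$
By (1), this is at most $\tau_i$. ∎

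### 5.2. Normalizers and Budgets

For $I\subseteq N'$, define the fields $U_I(q)=\sum_{j\in I}P_j\,g(s_j,q)$ and $\tilde U_I(q)=\sum_{j\in I}P_j\,\tilde g(s_j,q)$.

Let $C$ be a cell at level $\ell$. Its *blocks* are the cells at level $\ell-h$ that lie in $C$ and meet $V'$. There are at most $B$ of them. For $q\in V'\setminus C$, the level $\mathsf{sep}(p,q)\ge\ell$ is the same for all $p\in C$. Thus $\tilde g(p,q)$ depends on $p\in C\cap V'$ only through its block $Q$, and we write it as $\tilde g(Q,q)$. By (5), these values agree within the factor $\Lambda=(2/\eta)^\alpha$ as $Q$ varies.

Let $\rho=\theta/(16(4t+1))$, so that $(1+\rho)^{4t+1}\le1+\theta/8$. A *normalizer* $u$ is either zero or a number $2^k$ with integer $|k|=O_\epsilon(L)$. A *budget vector* assigns an integer $0\le b_Q\le2\Lambda B/\rho+1$ to each block. Together they define two functions:

- The *export function* of $C$ maps $q\in V'\setminus C$ to $u\sum_Qb_Q\,\tilde g(Q,q)$.
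- The *import function* of $C$ maps $p\in V'\cap C$ to $u\,b_{Q(p)}$, where $Q(p)$ is the block of $p$.

The number of budget vectors is $\exp\big(O_\epsilon((\log\log n)^{O(1)})\big)=O_\epsilon(n)$. Hence each cell has $O_\epsilon(nL)$ functions of each kind.

**Lemma 5.2 (Representation of Fields).** *Let $I\subseteq N'$ and $\sigma\in[1,2]$. If all senders of $I$ are inside $C$, then some export function of $C$ lies between $\sigma\tilde U_I$ and $(1+\rho)\sigma\tilde U_I$. If they are all outside $C$, then the same holds for some import function.*

The tree of cells may be too deep for these rounding errors, so we balance it. A *piece* is a set $(C\setminus C')\cap V'$, where $C$ is a cell and the *hole* $C'$ is either a descendant of $C$ or empty.

**Lemma 5.3 (Balanced Decomposition).** *We can construct in polynomial time a tree of depth at most $2t$ whose nodes $b$ carry pieces $X_b$. The root carries $V'$, and each leaf carries one site. Each other piece is partitioned by its at most $c_2+1$ children.*

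Both lemmas are proved in Appendix B.

### 5.3. A Dynamic Program

Let $b$ be a node with piece $X_b=(C\setminus C')\cap V'$. A link of $N'$ *crosses* $b$ if exactly one of its endpoints is in $X_b$. A *state* at $b$ has three components, where we omit terms involving $C'$ if there is no hole.

1. A set $Y_b$ of at most $2M$ links that cross $b$. These are the selected crossing links.
2. A function $\phi_b^{\rm out}=U_I+f$ on $V'\setminus X_b$. Here $I\subseteq N'$ has at most $2M$ links, all with senders in $X_b$. The function $f$ is an export function of $C$ outside $C$, and an import function of $C'$ inside $C'$.
3. A function $\phi_b^{\rm in}=U_I+f+f'$ on $X_b$. Here $I\subseteq N'$ has at most $2M$ links, all with senders outside $X_b$. The function $f$ is an import function of $C$, and $f'$ is an export function of $C'$.

The two functions serve as upper bounds on the fields that leave and enter the piece. States at $b$ and at its children $a\in\mathsf{Ch}(b)$ are *compatible* if the following conditions hold.

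- **(C1)** Each link belongs to either all or none of the sets $Y$ at those of these nodes that it crosses.
- **(C2)** $\phi_b^{\rm out}\ge\sum_{a\in\mathsf{Ch}(b)}\phi_a^{\rm out}$ on $V'\setminus X_b$.
- **(C3)** $\phi_a^{\rm in}\ge\phi_b^{\rm in}+\sum_{a'\in\mathsf{Ch}(b)\setminus\{a\}}\phi_{a'}^{\rm out}$ on $X_a$, for each child $a$.

At a leaf with $X_b=\{p\}$, let $I_p$ be the set of links in $Y_b$ with sender $p$. The state is *admissible* if $\phi_b^{\rm out}\ge U_{I_p}$ and if, for each $i\in Y_b$ with $r_i=p$, we have $I_p=\varnothing$ and $\phi_b^{\rm in}(p)\le\tau_i$.

At a leaf, the value function $J_b(\xi)$ equals $w(I_p)$ for an admissible state $\xi$ and $-\infty$ otherwise. At all other nodes,
$$J_b(\xi)=\max\Big\{\sum_{a\in\mathsf{Ch}(b)}J_a(\xi_a)\ :\ \xi\text{ and }(\xi_a)_{a\in\mathsf{Ch}(b)}\text{ are compatible}\Big\}.$$

**Theorem 5.4 (Dynamic Programming Guarantee).** *Every finite value at the root is the weight of a feasible set, which we can recover by backtracking. The largest value at the root is at least $w(S^\circ)$ for every set $S^\circ$ given by Lemma 5.1 under the same $\omega$.*

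*Proof:* We prove the two statements in turn.

**Claim 1:** Compatible states with admissible leaves define a feasible set.

A link crosses exactly the nodes on the path between the leaves of its endpoints, other than the highest node of the path. Consecutive crossed nodes are either parent and child or siblings. By (C1), the link belongs to all of their sets $Y$ or to none. Let $I$ be the set of links that belong to all. The leaf values add up to $w(I)$.

Induction upward with (C2) shows that $\phi_b^{\rm out}$ bounds the true field of the senders of $I$ in $X_b$. Induction downward with (C3) shows that $\phi_b^{\rm in}$ bounds the true field of the senders of $I$ outside $X_b$. For $i\in I$, admissibility ensures that no sender of $I$ is at $r_i$ and that $U_I(r_i)\le\tau_i$. This proves Claim 1.

**Claim 2:** There are compatible states with admissible leaves that define $S^\circ$.

Let $Y_b$ be the set of links of $S^\circ$ that cross $b$. Consider the pairs $i,j\in S^\circ$ with $j\in\mathsf{Dom}(i)$. Put $j$ in $I_b^{\rm out}$ if $s_j\in X_b$ and $r_i\notin X_b$. Put $j$ in $I_b^{\rm in}$ if $s_j\notin X_b$ and $r_i\in X_b$. Each such pair is separated by $C$ or by $C'$, so $|I_b^{\rm out}\cup I_b^{\rm in}|\le2M$ by Lemma 3.3. Since $i\in\mathsf{Dom}(i)$, this union contains $Y_b$.

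Let $b$ have depth $k$. Define $\phi_b^{\rm out}$ by using $I_b^{\rm out}$ as the exact part. Represent the other senders of $S^\circ$ in $X_b$ by Lemma 5.2, with $\sigma=(1+\rho)^{2t-k}$. Define $\phi_b^{\rm in}$ in the same way from $I_b^{\rm in}$ and the other senders of $S^\circ$ outside $X_b$, with $\sigma=(1+\rho)^{2t+k}$.

Condition (C1) is immediate. For (C2) and (C3), we bound the rounded parts on the left from below and those on the right from above, and then compare one sender at a time.

- Suppose that a sender is exact on the left. Then it is also exact on the right. Indeed, a link of $I_b^{\rm out}$ lies in $I_a^{\rm out}$ for the child $a$ that contains its sender. Likewise, a link of $I_a^{\rm in}$ lies in $I_b^{\rm in}$ or in $I_{a'}^{\rm out}$ for a sibling $a'$.
- Suppose that a sender is rounded on the left. In (C2), its gain on the left is at least $(1+\rho)^{2t-k}\tilde g$, and its gain on the right is at most this quantity, because $g\le\tilde g$. In (C3), the same holds with $(1+\rho)^{2t+k+1}\tilde g$.

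At a leaf, $\phi_b^{\rm out}\ge U_{I_p}$ because $\tilde g\ge g$. Now let $i\in S^\circ$ have $r_i=p$. Feasibility of $S$ gives $I_p=\varnothing$. All links of $S^\circ\cap\mathsf{Dom}(i)$ are exact in $\phi_b^{\rm in}$, and all others have gain at most $(1+\rho)^{4t+1}\tilde g\le(1+\theta/8)\tilde g$. By (6), $\phi_b^{\rm in}(p)\le\tau_i$. This proves Claim 2. ∎

**Proof of Theorem 2.1:** The dynamic program depends on $\omega$ only through the cells and $V'$. By the construction in Appendix A, these change at only $O(n^2L)$ values of $\omega$. We run the program once in each interval between these values and return the best set.

Apply Lemma 5.1 to an optimal set $S$. It gives $\mathbb E[w(S^\circ)]\ge(1-6\theta)w(S)$, so this weight is attained for a set of $\omega$ with positive measure. By Theorem 5.4, the returned set is feasible and has at least this weight.

Each node has at most $(n+1)^{6M}\cdot O_\epsilon((nL)^4)$ states. Each transition involves at most $c_2+2$ states and can be checked in polynomial time. Since $M=O(\epsilon^{-3m-2})$, the running time follows. ∎

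## 6. A PTAS for Power Control

We use the following result of Dvořák and Sereni (2020). For all positive integers $k$ and $a$, there is an explicit number $b(k,a)$ with this property: every graph of treewidth at most $k$ has a random vertex set that contains each vertex with probability at most $1/a$ and whose removal leaves treedepth at most $b(k,a)$. A graph of treedepth at most $b$ has no path on $2^b$ vertices.

**Proof of Theorem 2.2:** We proceed in three steps.

*Step 1: Reduction to $\nu>0$ and $P_{\max}<\infty$.* Suppose that $\nu=0$ or $P_{\max}=\infty$. We test all sets of at most $1/\theta$ links directly, since feasibility is a system of linear inequalities in the powers.

If the optimal set $S$ is larger, let $k$ be its link of smallest weight. Scale all powers by a common factor so that $\min_{i\in S\setminus\{k\}}a_{ki}=\bar\nu$, where $\bar\nu=\max\{\nu,1\}$. The noise-free constraints are invariant under scaling. Hence $S\setminus\{k\}$ is feasible under noise $\bar\nu$, because the interference from $k$ is replaced by noise.

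We have $P_k\le\bar\nu2^{\alpha L}$, and $a_{jk}\le a_{kk}$ gives $P_j\le2^{2\alpha L}P_k$ for all $j\in S$. Thus, at the loss of a fraction $\theta$ of the weight, we can use noise $\bar\nu$ and the cap $2^{(3\alpha+1)L}$. A solution of this instance solves the original one, after scaling the powers down if $\nu=0$.

*Step 2: A menu of powers.* Let $(S,P)$ be optimal. Draw $\omega$, and draw $D$ as in Lemma 3.2. Then draw a set $D'$ by applying the result above to the dominance graph with $a=1/\theta$. By Lemma 3.3, the treedepth bound $b$ depends only on $\epsilon$ and the metric constants.

Let $S'$ consist of the well-cut links outside $D\cup D'$ that satisfy (1). Each link of $S$ lies in $S'$ with probability at least $1-4\theta$. Fix an outcome with $w(S')\ge(1-4\theta)w(S)$.

For $i\in S'$, let $\Gamma(i)=(\mathsf{Dom}(i)\cap S')\setminus\{i\}$. Let $z_i$ be $\sum_{j\in S'\cap\mathsf{Weak}(i)}a_{ji}$ rounded up to an integer power of $1+\theta/2$, with $z_i=0$ if the sum is empty. Rounding adds at most $\theta T_i/2$. Consider the linear system
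$$x_i\,g(s_i,r_i)=\beta_i\Big(\nu+z_i+\sum_{j\in\Gamma(i)}x_j\,g(s_j,r_i)\Big)\qquad\forall\,i\in S'. \tag{7}$$
Write it as $x=\Phi x+y$, where $\Phi\ge0$ and $y>0$. By (1), $\Phi P+y\le P$. Hence $\Phi$ and its principal submatrices have spectral radius below one, and the solution $x=\sum_{k\ge0}\Phi^ky$ satisfies $0<x\le P$. Under the powers $x$, the weak interference at $r_i$ is at most $z_i$. Thus (7) shows that $S'$ is feasible under $x$.

Draw an arc from $i$ to each link of $\Gamma(i)$. Out-degrees are below $K$, and there is no path on $2^b$ vertices. Each link therefore reaches at most $K^{2^b}$ links, and $x_i$ is determined by the nonsingular subsystem of (7) on these links.

Every feasible power lies between $\beta_i\nu/g(s_i,r_i)$ and $P_{\max}$, so each $z_i$ has $O_\epsilon(L)$ possible values. We enumerate all subsystems on at most $K^{2^b}$ links, with all choices of arcs of finite gain and all values of $z$. We solve the nonsingular ones and keep the values that lie in the allowed power range. This gives a polynomial-size menu for each link, and the menu of $i$ contains $x_i$.

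*Step 3: Reduction to given powers.* Replace each link by one copy for each power in its menu. Two copies of the same link are never feasible together, since $\beta_i\ge1$ and $\nu>0$ would force each power to exceed the other. The metric is unchanged, so we can apply the algorithm of Section 5. The total loss is at most $\theta+4\theta+6\theta\le\epsilon$. ∎

**Corollary 6.1 (Truthful Auctions).** *Suppose that each link is a bidder whose weight is private. Under given powers or power control, there is a deterministic, dominant-strategy truthful, polynomial-time mechanism that obtains at least $1-\epsilon$ times the optimal welfare.*

*Proof:* The cells, states and menus do not depend on the weights. Each algorithm therefore maximizes the reported weight exactly over a fixed family of feasible sets. Such an algorithm is truthful under Vickrey–Clarke–Groves payments (Nisan and Ronen 2007), which we compute with $n$ additional runs. ∎

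## 7. Conclusion

We showed that maximum weight link selection has a PTAS in every fading metric. The proof combines a tree decomposition of the dominant interactions with a localization of the weak ones. The exponents are large, so the schemes determine the approximability of the problem but are not practical algorithms. Our localization argument needs $\alpha>m$, and we do not know whether a PTAS exists in all doubling metrics without this assumption. Our results also do not address partitioning all links into the fewest feasible sets.

## Appendix A. Proof of Lemma 3.1

Let $\mathsf{Ball}(p,r)$ be the set of sites within distance $r$ of $p$. Call a level $\ell\le L$ *exposed* for $p$ if
$$|\mathsf{Ball}(p,2^{\ell+2})|\ge2\,|\mathsf{Ball}(p,2^{\ell-6})|.$$
Otherwise, call $p$ a *hub* at level $\ell$. Exposed levels in the same residue class modulo 8 give successive doublings of a number between 1 and $2n$. Hence each site has at most $8t$ exposed levels.

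At level $\ell$, choose a maximal set of *centers* at pairwise distances at least $2^\ell/4$, and order them arbitrarily. Fix a center $x$, and consider two hubs $z,z'\in\mathsf{Ball}(x,2^\ell)$. Their balls of radius $2^{\ell-6}$ both lie in $\mathsf{Ball}(z,2^{\ell+2})\cap\mathsf{Ball}(z',2^{\ell+2})$. If these two small balls were disjoint, the level would be exposed for the hub whose small ball has fewer sites. Thus $d(z,z')\le2^\ell/32$.

It follows that the radii within $2^\ell/32$ of $d(x,z)$, over all such hubs $z$, lie in one interval of length $3\cdot2^\ell/32$. The range $[2^\ell/4,2^\ell/2]$ therefore contains a closed interval of length $2^\ell/16$ that avoids these radii. Let $R_{x,\ell}$ be its left endpoint plus $\omega2^\ell/16$. Define
$$\mathsf{mar}_\ell(p)=2^{-\ell}\min_x\,|d(p,x)-R_{x,\ell}|.$$
Hubs outside $\mathsf{Ball}(x,2^\ell)$ have $d(z,x)-R_{x,\ell}>2^\ell/2$. This proves (c).

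Label each site at level $\ell$ by the first center $x$ within distance $R_{x,\ell}$ of it. Such a center exists by maximality. Two sites share a cell at level $\ell$ if their labels agree at all levels from $\ell$ to $L$. The diameter bound follows from $R_{x,\ell}\le2^\ell/2$. The labels at level $\ell$ of a cell at level $\ell+1$ lie in a ball of radius $2.5\cdot2^\ell$. This proves (a) with $c_2=\lceil A10^m\rceil$.

For a margin bound $y\le1/2$, only the at most $A4^m$ centers within $2^\ell$ of $p$ can make $\mathsf{mar}_\ell(p)\le y$. Each does so with probability at most $32y$. This proves (b) with $c_1=32A4^m$, since the bound is trivial for $y>1/2$.

If $\ell=\mathsf{sep}(p,q)$, the labels of $p$ and $q$ differ at level $\ell$. The earlier of the two labels is a center $x$ whose radius $R_{x,\ell}$ lies between $d(p,x)$ and $d(q,x)$. The triangle inequality gives (d).

Finally, below level $-L-2$, all cells are singletons and all sites are hubs. At each of the other $O(L)$ levels, a center and a site determine at most three values of $\omega$ at which a label or the event $\mathsf{mar}_\ell(p)>\eta$ can change. ∎

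## Appendix B. Proofs of Results in Section 5

**Proof of Lemma 5.2:** If $I$ is empty, take $u=0$.

For an export function, let $\pi_Q$ be $\sigma$ times the power of $I$ in block $Q$, and let $\pi=\sum_Q\pi_Q$. Choose a power of two $u\in(\rho\pi/(2\Lambda B),\,\rho\pi/(\Lambda B)]$, and set $b_Q=\lceil\pi_Q/u\rceil$. These budgets lie in the allowed range. The error at $q$ is nonnegative and at most
$$uB\max_Q\tilde g(Q,q)\ \le\ \rho\pi\min_Q\tilde g(Q,q)\ \le\ \rho\,\sigma\tilde U_I(q).$$

For an import function, $\sigma\tilde U_I$ is constant on each block, and its values lie in $[v,\Lambda v]$, where $v>0$ is its minimum. Choose a power of two $u\in(\rho v/2,\rho v]$, and round each value up to a multiple of $u$. The budgets are at most $2\Lambda/\rho+1$, and the error is at most $\rho v$.

Since $\tilde d$ is always a distance between two sites, we have $|\log_2u|=O_\epsilon(L)$ in both cases. ∎

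**Proof of Lemma 5.3:** We identify cells with their intersections with $V'$ and discard empty pieces. Consider a piece $X$ with $|X|\ge2$.

If $X=C$ has no hole, let $\hat C$ be the lowest cell in the subtree of $C$ that contains more than half of $X$. Split $X$ into $C\setminus\hat C$ and the children of $\hat C$. Each part has at most $|X|/2$ sites.

If $X=C\setminus C'$ has a hole, let $C=C_0,C_1,\dots,C_k=C'$ be the path of cells from $C$ to $C'$. Let $j\ge1$ be the first index with $|C\setminus C_j|\ge|X|/2$. Split $X$ into $C\setminus C_{j-1}$, $C_j\setminus C'$, and the children of $C_{j-1}$ other than $C_j$. The first two parts have at most $|X|/2$ sites each, and the others have no hole.

Thus the size of a piece halves at least once in every two steps. Since $|V'|\le2^t$, the depth is at most $2t$. ∎
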